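\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathscr H}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title[Carleson measures for Dirichlet series]{Carleson measures for Hardy spaces of Dirichlet series below $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p<2$, and let $\mu$ be any compactly supported measure on the half-plane $\Re s\ge 1/2$. We bound the best constant in
\[
\int |f|^p\,d\mu\le C\|f\|_{\HH^p}^p
\]
from above and from below by one explicit expression, built from dyadic maximal functions. The two bounds use different values of an absolute constant in that expression. Up to the value of this constant, this solves the Carleson measure problem of Saksman and Seip for compactly supported measures. As an application, we determine exactly the rectifiable curves along which the Fej\'er--Riesz inequality holds in $\HH^p$.
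\end{abstract}
\maketitle

\section{Introduction}

Carleson's embedding theorem \cite{Carleson} says that the Hardy space $H^p$ of a half-plane embeds in $L^p(\mu)$ if and only if
\begin{equation}\label{eq:box}
\mu(Q(I))\lesssim |I|
\end{equation}
for every boundary interval $I$, where $Q(I)$ is the square with side $I$. The exponent plays no role in this condition. The Fej\'er--Riesz inequality corresponds to length measure on a ray perpendicular to the boundary.

The Hardy space of Dirichlet series $\HH^p$, $0<p<\infty$, is the completion of the Dirichlet polynomials $f(s)=\sum a_nn^{-s}$ with respect to
\[
\|f\|_{\HH^p}^p=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^p\,dt=\int_{\TT^\infty}|F|^p\,dm .
\]
Here $m$ is Haar measure, and the Bohr lift $F$ is obtained by replacing $q^{-s}$ with a variable $z_q$ for each prime $q$. The elements of $\HH^p$ are analytic for $\Re s>1/2$. Given a finite positive measure $\mu$ on $\Re s\ge1/2$, let $C_p(\mu)\in[0,\infty]$ be the least constant such that
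\[
\int|f|^p\,d\mu\le C_p(\mu)\|f\|_{\HH^p}^p
\]
for all Dirichlet polynomials. If it is finite, $\mu$ is a \emph{Carleson measure for $\HH^p$}.

For $p\ge2$, length measure on a segment of the line $\Re s=1/2$ is a Carleson measure. For $p=2$ this is in \cite{HLS}, and the general case was recently proved by Chen, Fang, Guo, Hou, Shao and Zhou \cite{Chen}. It follows that \eqref{eq:box} characterizes the compactly supported Carleson measures in this range, see \cite{OlsenSaksman}.

Saksman and Seip asked for a characterization when $p<2$ \cite[Problem~2.2]{SaksmanSeip}. Here \eqref{eq:box} is not sufficient, since Harper \cite{Harper} showed that the embedding fails for a segment of the critical line. On the other hand, Perfekt \cite{Perfekt} proved the Fej\'er--Riesz inequality
\[
\int_0^1|f(1/2+\sigma)|\,d\sigma\lesssim\|f\|_{\HH^1},
\]
and Sun \cite{Sun} then obtained the corresponding Hardy inequality for the coefficients. Thus $\HH^1$ distinguishes a horizontal segment from a vertical one, although both have $\mu(Q(I))\asymp|I|$ on the small squares that they meet.

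The purpose of this paper is to identify the geometric quantity behind this distinction, for all measures and all $p<2$. We write $s=1/2+\sigma+it$ throughout, and put
\[
Q(I)=\{s:\ 0\le\sigma\le|I|,\ t\in I\},\qquad Q_0=Q([0,1)).
\]
Vertical translations are isometries of $\HH^p$, and $|f(s)|^p\le\zeta(1+2\sigma)\|f\|^p_{\HH^p}$ by \cite{ColeGamelin}. To treat compactly supported measures, it is therefore enough to consider measures on $Q_0$.

For a dyadic interval $I\subset[0,1)$, let $Q^*(I)$ be the union of $Q(I)$ and the two adjacent squares of the same size. Let
\[
M(I)=\max_{I\subset I'\subset[0,1)}\frac{\mu(Q^*(I'))}{|I'|},
\]
where $I'$ is dyadic. For $s\in Q_0$, let $I_j(s)$ be the dyadic interval of length $2^{-j}$ containing $t$, and let $n(s)=\sup\{j:\sigma\le2^{-j}\}$. If $n=n(s)$ is finite, the numbers $M_j=M(I_j(s))$ form a sequence $M_0\le\dots\le M_n$. Condition \eqref{eq:box} only concerns its last term. We also need to know for how long the sequence stays close to that term. With $\psi(x)=xe^{-1/x}$ and $\alpha>0$, we measure this by
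\begin{equation}\label{eq:W}
W_\alpha=\inf_{L\ge1}\Bigl\{(2-p)L+\sum_{1\le 2^k\le n}\psi\Bigl(\frac{2^k}{(L+y_k/\alpha)^2}\Bigr)\Bigr\},\qquad y_k=\log\frac{M_n}{M_{n-2^k}}.
\end{equation}
Define
\[
\cM_{p,\alpha}\mu(s)=M_n\exp(\alpha W_\alpha),
\]
and let $\cM_{p,\alpha}\mu(s)=\infty$ when $\sigma=0$. Finally, put
\[
[\mu]_{p,\alpha}=\sup_{\mu(E)>0}\ \operatorname*{ess\,inf}_{s\in E}\ \cM_{p,\alpha}(\mu|_E)(s),
\]
where $E$ runs over Borel sets and the essential infimum refers to $\mu$. This quantity is homogeneous of degree one in $\mu$ and nondecreasing in $\alpha$. For $p=2$ we have $W_\alpha=0$, and $[\mu]_{2,\alpha}$ is comparable to the best constant in \eqref{eq:box}.

\begin{theorem}\label{thm:main}
There is an absolute constant $A>1$ such that, for every $0<p<2$ and every finite positive measure $\mu$ on $Q_0$,
\begin{equation}\label{eq:main}
[\mu]_{p,1/A}\lesssim C_p(\mu)\lesssim[\mu]_{p,A}.
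\end{equation}
The implied constants depend only on $p$.
\end{theorem}

In other words, $\mu$ is a Carleson measure if every part of $\mu$ has points at which its own $\cM_{p,A}$-function is below a fixed bound, and only if the same is true of $\cM_{p,1/A}$. The two sides of \eqref{eq:main} use different values of $\alpha$, and we do not determine the best ones. Borderline measures, for which $[\mu]_{p,1/A}$ is finite and $[\mu]_{p,A}$ is not, are therefore left undecided. For length measure on curves there are no such cases.

\begin{corollary}\label{cor:curves}
Let $0<p<2$, and let $\Gamma$ be a compact connected subset of $\Re s\ge1/2$ of finite positive length. Then
\[
\int_\Gamma|f(s)|^p\,|ds|\lesssim\|f\|_{\HH^p}^p
\]
holds for all Dirichlet polynomials if and only if there is $c>0$ such that, for every interval $I$,
\begin{enumerate}
\item[(i)] the length of $\Gamma\cap Q(I)$ is at most $|I|/c$, and
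\item[(ii)] there is an interval $I'\subset I$ with $|I'|\ge c|I|$ and $\Gamma\cap Q(I')=\emptyset$.
\end{enumerate}
\end{corollary}

This contains the results of Perfekt and Harper quoted above. The criterion for curves is the same for all $p<2$, but for general measures it is not. Indeed, let $\mu_n$ be length measure on $\{s\in Q_0:\sigma=2^{-n}\}$. Then $1\le M_j\le3$, and optimizing in \eqref{eq:W} gives
\[
\exp\bigl(c(2-p)^{2/3}n^{1/3}\bigr)\lesssim C_p(\mu_n)\lesssim\exp\bigl(C(2-p)^{2/3}n^{1/3}\bigr)
\]
with absolute $c,C>0$. For small $\varepsilon>0$, the measure $\sum_n e^{-\varepsilon n^{1/3}}\mu_n$ is thus a Carleson measure when $p$ is close to $2$, but not when $p=1$.

Theorem~\ref{thm:main} also bears on the problem of extending the Gordon--Hedenmalm theorem on composition operators \cite{GH} to $p<2$, see \cite{Bayart,BayartBrevig}. Let $\varphi$ be a bounded Dirichlet series mapping $\Re s>0$ into $\Re s>1/2$, and let $\mu_\varphi$ be the distribution of its Bohr lift on $\TT^\infty$. Then $\|f\circ\varphi\|_{\HH^p}^p=\int|f|^p\,d\mu_\varphi$, so the theorem estimates the norm of $f\mapsto f\circ\varphi$ from both sides. For instance, a circle tangent to the critical line violates (ii). Hence $\varphi(s)=3/2-2^{-s}$ induces an unbounded operator on $\HH^p$ for every $p<2$.

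Let us indicate where \eqref{eq:W} comes from. Under the Poisson measure of a point $s$, the logarithms of the partial Euler products at $s$ form a random walk, and $W_\alpha$ is the cost of confining this walk to a tube whose width is dictated by $\mu$. Tilted measures and barriers for this walk are central in \cite{Harper}, and the exponent $1/3$ is familiar from branching random walks \cite{FangZeitouni}. From \cite{Perfekt} we take the idea of localizing a point evaluation by averaging over diagonal rotations in M\"obius coordinates. There the localized kernels have supports of bounded overlap. We replace this by a partition of unity, constructed from an ordering of the support of $\mu$. For the lower bound we use sums of Euler products with random signs, in the manner of \cite{Luecking}. The exponents in each product vary with the size of the primes, and are selected by a convexity argument of Milman and Pajor \cite{MilmanPajor}.

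\section{Proof of Theorem~\ref{thm:main}}

We fix $0<p<2$. Implied constants may depend on $p$, while constants called absolute do not. The letter $q$ always denotes a prime.

\subsection{Sequences and random walks}
In the first two lemmas, $0<M_0\le\dots\le M_n$ is an arbitrary sequence and $W_\alpha$ is given by \eqref{eq:W}.

\begin{lemma}\label{lem:sum}
For $\alpha,\theta>0$ we have $\sum_{j=0}^nM_j^\theta\lesssim_{\alpha,\theta}(M_ne^{\alpha W_\alpha})^\theta$.
\end{lemma}

\begin{proof}
We may assume that $M_ne^{\alpha W_\alpha}=1$. Let $2^k\le n$. For each $L\ge1$, either $L+y_k/\alpha\ge2^{k/3}$, or the $k$th term of the sum in \eqref{eq:W} is at least $\psi(2^{k/3})\ge2^{k/3}/e$. Hence
\[
\log(1/M_{n-2^k})=y_k+\alpha W_\alpha\ge c\,2^{k/3}
\]
for some $c=c(p,\alpha)>0$. By monotonicity, $\sum_jM_j^\theta\le1+\sum_k2^k\exp(-c\theta2^{k/3})$.
\end{proof}

For $x=(x_0,\dots,x_n)\in\mathbb R^{n+1}$, put
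\[
\Psi(x)=\max_{0\le j\le n}\bigl(|x_j-x_n|-\log(M_n/M_j)\bigr)\ge0 .
\]
By a Gaussian walk we mean the vector $S=(S_0,\dots,S_n)$ of partial sums of $n+1$ independent centered real Gaussian variables, called its steps.

\begin{lemma}\label{lem:tube}
For each $\tau\ge1$ there is $K\geq 2$, depending only on $\tau$, with the following property. If the steps of a Gaussian walk $S$ have standard deviations in $[1/\tau,\tau]$, then
\[
\exp(-KW_K)\le\EE\,e^{-(2-p)\Psi(S)}\le K\exp\Bigl(-\frac{W_{1/K}}{2K}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\beta_i=S_{n-i}-S_n$, and let $K\ge4\tau$ be large.

For the first inequality, fix $L\ge1$ and put $Y_k=L+y_k/K$. Let $A_k$ be the event that $|\beta_i|\le KY_k$ for all $i<2^{k+1}$, $i\le n$. If all the $A_k$ occur, then $\Psi(S)\le KL$. For Brownian motion $B$, the classical small ball and tail estimates give
\[
-\log\PP\Bigl(\sup_{[0,1]}|B|\le\rho\Bigr)\le C\rho^{-2}e^{-\rho^2/4},\qquad\rho>0.
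\]
Since $\beta$ is a Brownian motion sampled at times at most $\tau^2$ apart, we get $\PP(A_k)\ge\exp(-C\psi(2^k/Y_k^2))$. The events $A_k$ are convex and symmetric, so $\PP(\bigcap A_k)\ge\prod\PP(A_k)$ by the Gaussian correlation inequality \cite{Royen}. Thus
\[
\EE\,e^{-(2-p)\Psi(S)}\ge\exp\Bigl(-K(2-p)L-C\sum_k\psi(2^k/Y_k^2)\Bigr),
\]
and we optimize in $L$.

For the second inequality, write $W=W_{1/K}$. We may assume that $W\ge4$. Put $L=W/(2(2-p))\ge1$, $Y_k=L+Ky_k$ and $x_k=2^k/Y_k^2$. By \eqref{eq:W}, $\sum_k\psi(x_k)\ge W/2$. Let $A_k'$ be the event that every sum of consecutive increments $\beta_i-\beta_{i-1}$ with $2^{k-1}<i\le2^k$ has modulus at most $2Y_k/K$. These events are independent, and they all occur if $\Psi(S)\le L/K$.

If $x_k\le4$, we consider the sum of all these increments. On $A_k'$ it is within $x_k^{-1/2}$ standard deviations of zero, so $\PP(A_k')\le1-ce^{-1/x_k}$. If $x_k>4$, we form at least $x_k/8$ disjoint groups of $\lceil Y_k^2\rceil$ consecutive increments. On $A_k'$ the sum over each group is within one standard deviation of zero, so $\PP(A_k')\le0.7^{x_k/8}$. In both cases $\PP(A_k')\le e^{-c\psi(x_k)}$ with an absolute $c>0$. Therefore
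\[
\EE\,e^{-(2-p)\Psi(S)}\le e^{-cW/2}+e^{-W/(2K)}. \qedhere
\]
\end{proof}

We now bring in the primes. Let $\cP_j=\{q:\log q\le2^j\}$ for $j\ge-1$, so that $\cP_{-1}$ is empty, and let $\cB_j=\cP_j\setminus\cP_{j-1}$. No block $\cB_j$ is empty, and Mertens' estimates give $\sum_{q\in\cB_j}1/q\asymp1$ and
\begin{equation}\label{eq:near}
\sum_{q\in\cP_j}q^{-1-\eta}=j\log2+O(1),\qquad\eta\in\mathbb C,\quad|\eta|\le2^{2-j}.
\end{equation}
We also need that
\begin{equation}\label{eq:far}
\sum_{q\in\cP_j\setminus\cP_k}q^{-1-\eta}=O(1),\qquad0\le k\le j,\quad\Re\eta\ge0,\quad2^{-k-1}\le|\eta|\le3.
\end{equation}
To see this, use the prime number theorem in the form $\sum_{q\le x}1/q=\log\log x+b+O((\log x)^{-2})$. By partial summation the sum equals $\int_{2^k}^{2^j}e^{-\eta x}\,dx/x+O(1)$, and an integration by parts shows that the integral is bounded.

For $s\in Q_0$, let $r=r(s)=(q^{-s})_q$, so that $f(s)=F(r(s))$. Define
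\[
P_s^j(z)=\prod_{q\in\cP_j}\frac{1-|r_q|^2}{|1-\overline{r_q}z_q|^2},\qquad X_j^s=\log\bigl(2^{-j}P_s^j\bigr),\qquad T_s(w)=\Bigl(\frac{r_q+w_q}{1+\overline{r_q}w_q}\Bigr)_q .
\]
In the variables indexed by $\cP_j$, the map $T_s$ carries $m$ to $P_s^j\,dm$, and
\begin{equation}\label{eq:PT}
P_s^j(T_s(w))=\prod_{q\in\cP_j}\frac{|1+\overline{r_q}w_q|^2}{1-|r_q|^2}.
\end{equation}

\begin{lemma}\label{lem:coupling}
Let $s\in Q_0$, let $n\le n(s)$ be finite, and let $w$ have distribution $m$. On an extension of the probability space there are a variable $R\ge0$ and two independent, identically distributed Gaussian walks $G',G''$ such that, with $G=G'+iG''$,
\[
\bigl|X_j^s(T_s(e^{i\vartheta}w))-\Re(e^{i\vartheta}G_j)\bigr|\le R,\qquad0\le j\le n,\quad\vartheta\in\mathbb R .
\]
The variances of the steps lie between two positive absolute constants, and $\EE e^{\lambda R}\lesssim_\lambda1$ for every $\lambda>0$.
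\end{lemma}

\begin{proof}
For $0\le k\le n$, put $\xi_k=2\sum_{q\in\cB_k}\overline{r_q}w_q$ and $\eta_k=\sum_{q\in\cB_k}(\overline{r_q}w_q)^2$. Expanding the logarithm of \eqref{eq:PT} and using \eqref{eq:near}, we obtain
\[
X_j^s(T_s(e^{i\vartheta}w))=\Re\sum_{k\le j}\bigl(e^{i\vartheta}\xi_k-e^{2i\vartheta}\eta_k\bigr)+O(1).
\]
We have $\EE|\xi_k|^2\asymp1$, and $|r_q|\le\varepsilon_k:=\exp(-2^{k-2})$ for $q\in\cB_k$. Let $g_k$ be a rotation invariant complex Gaussian with the same variance as $\xi_k$. By the planar Berry--Esseen theorem for convex sets \cite{Bentkus}, the distribution functions of $|\xi_k|$ and $|g_k|$ differ by $O(\sum_{\cB_k}|r_q|^3)=O(\varepsilon_k)$. By Hoeffding's inequality, $\xi_k$ and $\eta_k$ have uniformly sub-Gaussian tails, as does $g_k$. The $L^1$-distance between the two distribution functions is thus $O(\varepsilon_k^{1/2})$.

Since $\xi_k$ is rotation invariant, we can realize $g_k$ with the same argument as $\xi_k$ and with the moduli coupled monotonically. We do so independently for each $k$. The variables $D_k=|\xi_k-g_k|+|\eta_k|$ are then independent and satisfy $\EE D_k\lesssim\varepsilon_k^{1/2}$. Hence
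\[
\EE e^{\lambda D_k}\le1+\lambda(\EE D_k)^{1/2}\bigl(\EE D_ke^{2\lambda D_k}\bigr)^{1/2}\le1+C_\lambda\varepsilon_k^{1/4}.
\]
Take $G_j=\sum_{k\le j}g_k$ and $R=C+\sum_kD_k$.
\end{proof}

From now on, $K$ is an absolute constant for which Lemma~\ref{lem:tube} applies to both $4G'$ and $G'/\sqrt8$. We prove the theorem with $A=128K$.

\subsection{The upper bound}
Assume that $[\mu]_{p,A}\le1$, and fix a Dirichlet polynomial $f$. By definition, $\mu$ has no mass on the line $\sigma=0$. Restricting $\mu$ does not increase $[\mu]_{p,A}$, so by monotone convergence we may suppose that $\mu$ is carried by $\{n(s)\le J\}$. We take $J$ so large that $F$ only involves primes in $\cP_J$. Cut $\{n(s)\le J\}$ into finitely many small Borel sets on which $n(s)$ and $I_J(s)$ are constant, and move the mass of each set to one of its points. This does not increase $[\mu]_{p,A}$ either, and it changes $\int|f|^p\,d\mu$ arbitrarily little. Hence we may assume that $\mu=\sum_v\mu_v\delta_v$ is a finite sum with $\mu_v>0$. We work on the torus $\TT^d$ indexed by $\cP_J$, and write $P_v=P_v^J$.

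By hypothesis, every nonempty set $E$ of atoms contains one at which $\cM_{p,A}(\mu|_E)\le1$. We remove such atoms one at a time, and write $u\succeq v$ if $u=v$ or $u$ is removed after $v$. Let $M_j^v$, $0\le j\le n(v)$, be the sequence associated with the point $v$ and the restriction of $\mu$ to $\{u:u\succeq v\}$. Denote its last term by $M^v$, and the quantity \eqref{eq:W} by $W_\alpha^v$. Then $M^v\exp(AW_A^v)\le1$, and Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:summable}
M^v\le1,\qquad\sum_{j\le n(v)}(M_j^v)^{1/4}\lesssim1 .
\end{equation}
For positive numbers, $\sum_ix_i(x_i+x_{i+1}+\cdots)^{-1/2}\le2(\sum_ix_i)^{1/2}$. Consequently, for every atom $v$ and every dyadic interval $I$ of length $2^{-j}$,
\begin{equation}\label{eq:telescope}
\sum_{u\succeq v,\ u\in Q(I)}2^j\mu_u(M_j^u)^{-1/2}\le2\Bigl(\sum_{u\succeq v,\ u\in Q(I)}2^j\mu_u\Bigr)^{1/2}\le2 .
\end{equation}
The last inequality holds because $M_j^u\le1$ for the first atom $u$ of $Q(I)$.

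We define the partition of unity by
\[
h_v=\max_{j\le n(v)}\bigl(X_j^v+\tfrac12\log M_j^v\bigr),\qquad c_v=\mu_vP_ve^{-h_v},
\]
\[
S_v=\sum_{u\succeq v}c_u,\qquad\chi_v=\frac{c_v}{(1+S_v)^2}.
\]
Comparison with $\int_0^\infty(1+x)^{-2}\,dx$ shows that $\sum_v\chi_v\le1$ on $\TT^d$. The next lemma says that $\chi_v$ is nevertheless large enough to control the evaluation at $v$.

\begin{lemma}\label{lem:partition}
Let $0<\gamma\le\min(1,16(2-p))$. If $Y$ is analytic near $\overline{\DD^d}$, then for every atom $v$,
\[
\int_{\TT^d}|Y|^p\chi_v^\gamma\,dm\gtrsim|Y(r(v))|^p\,\mu_v^\gamma\,2^{-(1-\gamma)n(v)}(M^v)^{1/8-\gamma/2}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:S}
\int_{\TT^d}S_vP_v\,dm\lesssim1 .
\end{equation}
Given $u\succeq v$, let $k$ be the largest integer not exceeding $\min(n(u),n(v))$ for which $I_k(u)$ and $I_k(v)$ are equal or adjacent. Then $u\in Q^*(I_k(v))$, and $\eta=v+\overline u-1$ satisfies the conditions in \eqref{eq:far}. Since $c_u\le2^k\mu_u(M_k^u)^{-1/2}P_u/P_u^k$ and
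\[
\int_{\TT^d}\frac{P_u}{P_u^k}P_v\,dm=\prod_{q\in\cP_J\setminus\cP_k}\frac{1-|q^{-1-\eta}|^2}{|1-q^{-1-\eta}|^2}\lesssim1,
\]
we get $\int c_uP_v\,dm\lesssim2^k\mu_u(M_k^u)^{-1/2}$. Applying \eqref{eq:telescope} to the three squares in $Q^*(I_k(v))$, we see that the atoms with a given $k$ contribute $O((M_k^v)^{1/2})$. Now \eqref{eq:S} follows from \eqref{eq:summable}.

Write $n=n(v)$. For a function $H$ on $\TT^d$, let
\[
\langle H\rangle(w)=\frac1{2\pi}\int_0^{2\pi}H(T_v(e^{i\vartheta}w))\,d\vartheta .
\]
If $w$ has distribution $m$, then $\int HP_v\,dm=\EE\langle H\rangle$. We apply this to
\[
H=|Y|^p\chi_v^\gamma P_v^{-1}=\mu_v^\gamma|Y|^pP_v^{\gamma-1}e^{-\gamma h_v}(1+S_v)^{-2\gamma},
\]
and use that $\langle H\rangle\ge\exp\langle\log H\rangle$. By subharmonicity, $\langle\log|Y|\rangle\ge\log|Y(r(v))|$. By \eqref{eq:PT}, $\langle\log P_v\rangle\le\log\zeta(2\Re v)\le\log(1+2^n)$. By concavity, $\langle\log(1+S_v)\rangle\le\log(1+\langle S_v\rangle)$.

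To estimate $\langle h_v\rangle$, apply Lemma~\ref{lem:coupling} at $v$, and form $\Psi$ from the sequence $(M_j^v)$. Then
\[
h_v(T_v(e^{i\vartheta}w))\le R+\Re(e^{i\vartheta}G_n)+\tfrac12\log M^v+\tfrac14\Psi(4G')+\tfrac14\Psi(4G''),
\]
and the second term on the right has mean zero in $\vartheta$. With
\[
Z=\exp\bigl(-\tfrac\gamma4\Psi(4G')-\tfrac\gamma4\Psi(4G'')\bigr),
\]
we have shown that
\[
\int_{\TT^d}|Y|^p\chi_v^\gamma\,dm\gtrsim|Y(r(v))|^p\mu_v^\gamma2^{-(1-\gamma)n}(M^v)^{-\gamma/2}\,\EE\frac{Ze^{-R}}{(1+\langle S_v\rangle)^2}.
\]
By H\"older's inequality,
\[
(\EE Z^{1/4})^4\le\EE\frac{Ze^{-R}}{(1+\langle S_v\rangle)^2}\cdot\EE e^R\cdot\bigl(1+\EE\langle S_v\rangle\bigr)^2 .
\]
The last two factors are bounded, by Lemma~\ref{lem:coupling} and \eqref{eq:S}. Finally, independence and Lemma~\ref{lem:tube} give
\[
(\EE Z^{1/4})^4\ge\bigl(\EE e^{-(2-p)\Psi(4G')}\bigr)^8\ge\exp(-8KW_K^v)\ge(M^v)^{1/8}. \qedhere
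\]
\end{proof}

If $p\le3/2$, we take $\gamma=1$ and $Y=F$. Summing over $v$ gives $\sum_v\mu_v|f(v)|^p\lesssim\|f\|^p_{\HH^p}$, as required.

Suppose next that $3/2<p<2$. To keep $A$ independent of $p$ we must also use orthogonality. Since $\mu(Q_0)\le1$ and $|a_1|\le\|f\|_{\HH^p}$, we may assume that $a_1=0$.

\begin{lemma}\label{lem:square}
There are functions $Y_v$, analytic near $\overline{\DD^d}$, such that $Y_v(r(v))=f(v)$ and such that $b_v=2^{n(v)}\mu_v(M^v)^{-1/4}|Y_v|^2$ satisfy
\[
\int_{\TT^d}\Bigl(\sum_vb_v\Bigr)^{p/2}dm\lesssim\|f\|_{\HH^p}^p .
\]
\end{lemma}

\begin{proof}
Let $\EE_j$ be the conditional expectation given the variables indexed by $\cP_j$, and let $\Delta_j=\EE_jF-\EE_{j-1}F$ for $0\le j\le J$. Fix the variables $z_q$ with $q\in\cP_{j-1}$. Then $\Delta_j$ becomes the Bohr lift of a Dirichlet polynomial $g_{j,z}$, supported on integers $l>1$ with all prime factors in $\cB_j$, and $\|g_{j,z}\|_{\HH^1}=\EE_{j-1}|\Delta_j|(z)$. With $r=r(v)$, put
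\[
Y_v(z)=\sum_{j=0}^Jg_{j,z}(v)k_{v,j}(z),\qquad k_{v,j}(z)=\prod_{q\in\cP_J\setminus\cP_{j-1}}\frac{1-|r_q|^2}{1-\overline{r_q}z_q}.
\]
Then $Y_v(r)=\sum_j\Delta_j(r)=f(v)$.

Write $j_v=\min(j,n(v))$. By \eqref{eq:near}, $\EE_{j-1}|k_{v,j}|^2\lesssim2^{j_v-n(v)}$. By \eqref{eq:summable}, the numbers $\varepsilon_{v,j}=2^{j_v-j}(M_{j_v}^v)^{1/4}$ have bounded sum in $j$. The Cauchy--Schwarz inequality therefore gives $\sum_vb_v\lesssim\sum_j\Xi_j$, where
\[
\Xi_j(z)=\sum_v2^{n(v)}\mu_v(M^v)^{-1/4}\varepsilon_{v,j}^{-1}|g_{j,z}(v)k_{v,j}(z)|^2 .
\]
Moreover,
\[
\EE_{j-1}\Xi_j(z)\lesssim\sum_v\lambda_v|g_{j,z}(v)|^2,\qquad\lambda_v=2^j\mu_v(M_{j_v}^v)^{-1/2}.
\]
We claim that, for $g=g_{j,z}$,
\begin{equation}\label{eq:block}
\sum_v\lambda_v|g(v)|^2\lesssim\|g\|_{\HH^1}^2 .
\end{equation}
Granting this, we obtain
\begin{align*}
\int\Bigl(\sum_j\Xi_j\Bigr)^{p/2}dm&\le2\int\Bigl(\sum_j\EE_{j-1}\Xi_j\Bigr)^{p/2}dm\lesssim\int\Bigl(\sum_j(\EE_{j-1}|\Delta_j|)^2\Bigr)^{p/2}dm\\
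&\lesssim\int\Bigl(\sum_j|\Delta_j|^2\Bigr)^{p/2}dm\lesssim\|f\|_{\HH^p}^p .
\end{align*}
The first step is the concavity inequality \cite[Theorem~20.1]{Burkholder}, valid for arbitrary nonnegative $\Xi_j$. The last two are Stein's inequality \cite[Chapter~IV]{Stein} and Burkholder's square function inequality \cite{Burkholder}.

It remains to prove \eqref{eq:block}. Write $g(s)=\sum_l\beta_ll^{-s}$, and let $\sigma\ge-2^{-j-2}$. Gallagher's mean value lemma \cite{Gallagher} gives
\[
\int_{-1}^2|g(1/2+\sigma+it)|^2\,dt\lesssim\sum_{k\ge0}\Bigl(\sum_{e^k\le l<e^{k+1}}|\beta_l|\,l^{-1/2-\sigma}\Bigr)^2 .
\]
Helson's inequality \cite{Helson} states that $\sum_l|\beta_l|^2/d(l)\le\|g\|_{\HH^1}^2$, where $d(l)$ is the number of divisors. The right-hand side is therefore at most
\[
\|g\|_{\HH^1}^2\ \sup_k\sum_{e^k\le l<e^{k+1}}d(l)\,l^{-1-2\sigma},
\]
where $l>1$ has all its prime factors in $\cB_j$. Write $l=ql'$, so that $d(l)\le2d(l')$. For fixed $l'$, the prime $q\in\cB_j$ lies in an interval $[x,ex)$, and by Mertens' estimate the sum of $q^{-1-2\sigma}$ is $O(2^{-j}e^{-2^j\sigma})$. Also
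\[
\sum_{l'}d(l')\,l'^{-1-2\sigma}\le\prod_{q\in\cB_j}(1-e^{1/2}/q)^{-2}\lesssim1 .
\]
Thus
\begin{equation}\label{eq:mean}
\int_{-1}^2|g(1/2+\sigma+it)|^2\,dt\lesssim2^{-j}e^{-2^j\sigma}\|g\|_{\HH^1}^2 .
\end{equation}

Consider the atoms $v$ within distance $2^{-j-2}$ of a point $s$. Those with $j_v=k$ lie in at most two dyadic squares of side $2^{-k}$, so by \eqref{eq:telescope} their weights $\lambda_v$ add up to at most $4\cdot2^{j-k}$. If $k<j$, such atoms exist only when $2^{-k-1}<\sigma+2^{-j-2}$. The total weight is hence $O(1+2^j|\sigma|)$. By the sub-mean value property of $|g|^2$,
\[
\sum_v\lambda_v|g(v)|^2\lesssim4^j\int_{-2^{-j-2}}^\infty(1+2^j|\sigma|)\int_{-1}^2|g(1/2+\sigma+it)|^2\,dt\,d\sigma,
\]
and \eqref{eq:block} follows from \eqref{eq:mean}.
\end{proof}

We apply Lemma~\ref{lem:partition} to $Y_v$ with $\gamma=1-p/2$. Since $M^v\le1$ and $p>1$,
\[
\int_{\TT^d}b_v^{p/2}\chi_v^{1-p/2}\,dm\gtrsim\mu_v|f(v)|^p(M^v)^{(1-p)/8-\gamma/2}\ge\mu_v|f(v)|^p .
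\]
By H\"older's inequality, $\sum_vb_v^{p/2}\chi_v^{1-p/2}\le(\sum_vb_v)^{p/2}$. Lemma~\ref{lem:square} now completes the proof of the upper bound.

\subsection{The lower bound}
The exponents of the test functions come from the following Gaussian version of an argument in \cite{MilmanPajor}.

\begin{lemma}\label{lem:MP}
Let $S$ be a nondegenerate centered Gaussian vector in $\mathbb R^{n+1}$, and let $\phi(x)=\lambda\max_j(x_j+\ell_j)$, where $\lambda>0$ and $\ell_j\in\mathbb R$. There is a probability vector $\theta$ such that
\[
\bigl(\EE e^{\lambda\theta\cdot S-\phi(S)}\bigr)^2\le\EE e^{-\phi(S/\sqrt2)-\phi(-S/\sqrt2)} .
\]
\end{lemma}

\begin{proof}
The function $\xi\mapsto\EE e^{\xi\cdot S-\phi(S)}$ tends to infinity with $|\xi|$. Let $\xi$ be a minimizer, and put $h(x)=e^{\xi\cdot x-\phi(x)}$. Then $\EE[Sh(S)]=0$, and Gaussian integration by parts gives $\EE[(\xi-\nabla\phi(S))h(S)]=0$. Hence $\xi=\lambda\theta$ for a probability vector $\theta$.

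By Pr\'ekopa's theorem, the function
\[
H(y)=\EE\Bigl[h\Bigl(\frac{y+S}{\sqrt2}\Bigr)h\Bigl(\frac{y-S}{\sqrt2}\Bigr)\Bigr]
\]
is log-concave. A pair of independent copies of $S$ is invariant under rotations, so $\EE H(S)=(\EE h(S))^2$ and $\EE[SH(S)]=0$. Two applications of Jensen's inequality give
\[
\log H(0)\ge\frac{\EE[H(S)\log H(S)]}{\EE H(S)}\ge\log\EE H(S). \qedhere
\]
\end{proof}

Put $a=1/(64K)=2/A$. It is enough to prove that $[\mu]_{p,a}\lesssim C_p(\mu)$ for $1/2\le p<2$. Indeed, if $p<1/2$, choose an integer $k$ with $1/2\le kp\le1$. Testing on $f^k$ shows that $C_{kp}(\mu)\le C_p(\mu)$, while $[\mu]_{p,a/2}\le[\mu]_{kp,a}$ because $2-p\le2(2-kp)$.

So let $p\ge1/2$. After restricting and rescaling $\mu$, our task is to show that $C_p(\mu)\gtrsim1$ whenever $\mu\neq0$ and $\cM_{p,a}\mu>1$ $\mu$-almost everywhere.

Our building blocks are the normalized Euler products
\[
Z_{j,t}(z)=2^{-j}\prod_{q\in\cP_j}\bigl(1-q^{-1/2+it}z_q\bigr)^{-1}.
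\]
They depend on finitely many variables, and have analytic logarithms near the closed polydisc. Products of their real powers are therefore uniform limits of polynomials there, and may be used as test functions. Let $|I|=2^{-j}$ and $t\in I$. By \eqref{eq:near},
\begin{equation}\label{eq:Z}
|Z_{j,t}|^2\asymp\exp\bigl(X_j^{1/2+it}\bigr)\ \text{ on }\TT^\infty,\qquad|Z_{j,t}(r(s))|\asymp1\ \text{ for }s\in Q^*(I).
\end{equation}
In particular $\int|Z_{j,t}|^2\,dm\asymp2^{-j}$. Using $(\log l)^2\lesssim4^jl^{2^{-j-1}}$ and \eqref{eq:near}, we also find that $\int|\partial_tZ_{j,t}|^2\,dm\lesssim2^j$. Sobolev's inequality on $I$ then gives
\begin{equation}\label{eq:sup}
\int_{\TT^\infty}\sup_{t\in I}|Z_{j,t}|^2\,dm\lesssim|I| .
\end{equation}
If $\mu(Q^*(I))>|I|$ for some dyadic $I\subset[0,1)$, the test function $Z_{j,t}^{2/p}$ shows that $C_p(\mu)\gtrsim1$. We may thus assume that $M(I)\le1$ for all $I$.

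For a dyadic interval $I$ with ancestors $[0,1)=I_0\supset\dots\supset I_n=I$, let $\cM(I)=M_n\exp(aW_a)$ be formed from the sequence $M_j=M(I_j)$. Almost every $s$ lies in a square $Q(I)$ with $\cM(I)>1$. For $\sigma>0$ this is our assumption, and for $\sigma=0$ it follows from Lemma~\ref{lem:sum}, since $M_j\ge M_0>0$. Among the maximal intervals with $\cM(I)>1$, we can therefore choose a finite family $\mathcal F$ such that
\begin{equation}\label{eq:half}
\sum_{I\in\mathcal F}\mu(Q(I))\ge\tfrac12\mu(Q_0).
\end{equation}
Let $\mathcal T$ consist of the intervals in $\mathcal F$ and all their ancestors. We claim that
\begin{equation}\label{eq:packing}
\sum_{I\in\mathcal T}|I|\,M(I)^2\lesssim\mu(Q_0).
\end{equation}
The intervals of $\mathcal T$ containing a given $t$ form a chain, and all but possibly the smallest satisfy $\cM(I)\le1$. By Lemma~\ref{lem:sum}, the sum of $M(I)^{1/2}$ over this chain is bounded. The left-hand side of \eqref{eq:packing} is thus $O(\int_0^1M^*(t)^{3/2}\,dt)$, where $M^*(t)=\sup_{I\ni t}M(I)\le1$. Since $|\{M^*>\lambda\}|\lesssim\mu(Q_0)/\lambda$ by the maximal theorem, the claim follows.

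By \eqref{eq:sup} and \eqref{eq:packing}, the weight
\[
\omega=\sum_{j\ge0}\ \sum_{I\in\mathcal T,\ |I|=2^{-j}}M(I)^2\sup_{t\in I}|Z_{j,t}|^2
\]
satisfies $\int\omega\,dm\lesssim\mu(Q_0)$. Put $\kappa=(2-p)/p\le3$.

\begin{lemma}\label{lem:atom}
For each $I\in\mathcal F$ there is a test function $F_I$ such that $|F_I(r(s))|\asymp1$ for $s\in Q(I)$, and
\[
\int_{\TT^\infty}|F_I|^2\omega^{-\kappa}\,dm\lesssim|I|\,M(I)^2 .
\]
\end{lemma}

\begin{proof}
Let $|I|=2^{-n}$, let $M_0,\dots,M_n$ be the sequence associated with $I$, and fix $t\in I$. Apply Lemma~\ref{lem:coupling} at $1/2+it$, and write $X_j=X_j^{1/2+it}$. Put
\[
\phi(x)=2\kappa\max_j(x_j+2\log M_j),
\]
and let $\theta$ be given by Lemma~\ref{lem:MP} with $S=G'$ and $\lambda=2\kappa$. Define
\[
F_I=Z_{n,t}\prod_{j=0}^nZ_{j,t}^{\kappa\theta_j}.
\]
The exponents are nonnegative and add up to $1+\kappa$, so the first assertion follows from \eqref{eq:Z}.

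By \eqref{eq:Z} we also have $\omega\gtrsim\max_jM_j^2e^{X_j}$, and hence
\[
|F_I|^2\omega^{-\kappa}\lesssim|I|\,P_{1/2+it}^n\exp\bigl(\kappa\,\theta\cdot X-\phi(X)/2\bigr).
\]
We integrate, and use Lemma~\ref{lem:coupling} with $\vartheta=0$, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:MP}:
\begin{align*}
\frac1{|I|}\int|F_I|^2\omega^{-\kappa}\,dm&\lesssim\bigl(\EE e^{4\kappa R}\bigr)^{1/2}\bigl(\EE e^{2\kappa\theta\cdot G'-\phi(G')}\bigr)^{1/2}\\
&\lesssim\bigl(\EE e^{-\phi(G'/\sqrt2)-\phi(-G'/\sqrt2)}\bigr)^{1/4}.
\end{align*}
Choosing $j=n$ in one of the two maxima, we see that
\[
\phi(x)+\phi(-x)\ge8\kappa\log M_n+4\kappa\Psi(x/2).
\]
As $4\kappa\ge2-p$, Lemma~\ref{lem:tube} gives
\[
\frac1{|I|}\int|F_I|^2\omega^{-\kappa}\,dm\lesssim M_n^{-2\kappa}\exp\Bigl(-\frac{W_{1/K}}{8K}\Bigr).
\]
Since $\cM(I)>1$, we have $W_{1/K}\ge W_a>64K\log(1/M_n)$. The right-hand side is thus at most $M_n^{8-2\kappa}\le M_n^2$.
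\end{proof}

Let $f$ be the Dirichlet series with Bohr lift $\sum_{I\in\mathcal F}\epsilon_IF_I$, where the $\epsilon_I$ are independent random signs. By Khintchine's inequality and \eqref{eq:half},
\[
\EE\int|f|^p\,d\mu\gtrsim\mu(Q_0).
\]
On the other hand, H\"older's inequality, Lemma~\ref{lem:atom} and \eqref{eq:packing} give
\begin{align*}
\EE\|f\|_{\HH^p}^p&\le\int\Bigl(\sum_{I\in\mathcal F}|F_I|^2\Bigr)^{p/2}dm\\
&\le\Bigl(\sum_{I\in\mathcal F}\int|F_I|^2\omega^{-\kappa}\,dm\Bigr)^{p/2}\Bigl(\int\omega\,dm\Bigr)^{1-p/2}\lesssim\mu(Q_0).
\end{align*}
Hence $C_p(\mu)\gtrsim1$, and Theorem~\ref{thm:main} is proved.

\section{Proof of Corollary~\ref{cor:curves}}

Let $\mu$ be the restriction to $Q_0$ of length measure on a vertical translate of $\Gamma$. We denote the translate by $\Gamma$ as well.

Suppose first that (i) and (ii) hold. By (ii), there is an $N$ such that every dyadic interval $I$ has a dyadic subinterval of length $2^{-N}|I|$ whose square misses $\Gamma$. Iterating this and applying (i), we find $\eta>0$ such that
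\[
\mu\bigl(Q(I)\cap\{n(s)\ge n\}\bigr)\lesssim e^{-\eta(n-j)}|I|,\qquad|I|=2^{-j},\quad n\ge j.
\]
In particular, $\mu$ has no mass on the line $\sigma=0$. Given $E$ with $\mu(E)>0$, let $n$ be the least value that $n(s)$ takes on a subset of $E$ of positive measure. On that subset, the sequence associated with $\mu|_E$ satisfies $M_j\le Ce^{-\eta(n-j)}$. Put $D=\log(C/M_n)\ge0$, so that $D+y_k\ge\eta2^k$. With $L=1+D/(2A)$, we have $L+y_k/A\ge\eta2^k/(2A)$, and hence $AW_A\le D+O(1)$. Thus $\cM_{p,A}(\mu|_E)\lesssim1$ on this subset, and $[\mu]_{p,A}<\infty$.

Conversely, suppose that the embedding holds. Then $[\mu]_{p,1/A}$ is bounded uniformly over all translates. Taking $E=Q(I)$ gives (i). If (ii) fails, then for every $N\ge1$ we can find a translate and a dyadic interval $I\subset[0,1)$ with the following property: for every dyadic $I'\subset I$ of length $2^{-N}|I|$, the set $\Gamma$ meets the square over the middle third of $I'$. Since $\Gamma$ is connected, $\mu(Q(I'))\ge|I'|/3$. Let $E$ be the union of the squares $Q(I')$. At every point of $E$, at least $N+1$ terms of the sequence associated with $\mu|_E$ are at least $1/3$. Lemma~\ref{lem:sum} gives $[\mu]_{p,1/A}\gtrsim N$, which is impossible for large $N$. \qed

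\end{document}
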